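\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Divergence of Goldstone diagram series for large molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Many-body perturbation theory represents the electronic ground state, and with it the amplitudes of coupled cluster theory, by a series of Goldstone diagrams. We prove that this series diverges for large molecules even if the orbital gap stays open. For a local mean-field potential, we bound the radius of convergence of the wavefunction series by an explicit function of the first three energy coefficients. For a compact insulating cluster with $N$ electrons the radius is of exact order $N^{-2/3}$, and the energy series diverges in every sufficiently large orbital basis. The proof turns Dyson's instability argument into a contradiction with the absence of positive eigenvalues. For M{\o}ller--Plesset theory with nonlocal Fock exchange, we show that any finite basis containing the occupied orbitals can be enlarged by $N/2$ functions so that the energy series has radius $O(N^{-2/3})$.
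\end{abstract}

\section{Introduction}
Goldstone diagrams \cite{Gol} are the common language of perturbation theory and coupled cluster (CC) theory. A good deal is known about their finite sums. In particular, Flad and Flad-Harutyunyan \cite{FF} determined the asymptotic behaviour of the diagrams of a nonlinear pair model near coalescence points of electrons. They had to assume that the iteration which generates the diagrams converges, and they singled out conditions for convergence as the basic problem. The existence theory for the CC equations, cf.~\cite{RS,HMW}, does not address the diagram series.

The present work deals with this problem for the complete series of linked diagrams, ordered by the number of interaction lines. We show that the size of a molecule is by itself an obstruction to convergence.

\subsection{Mean-field models of the electronic structure}
\label{models}
On $\mathcal H=\bigwedge^N L^2(\R^3;\mathbb C^2)$ we consider the Hamiltonian
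\[
 H=\sum_{j}\bigl(-\tfrac12\Delta_j+v({\bf x}_j)\bigr)+V_{ee},\qquad V_{ee}=\sum_{i<j}\frac1{|{\bf x}_i-{\bf x}_j|},
\]
where $v$ is the potential of the nuclei. The nuclear repulsion is not included, so that electrons at rest at infinity have energy zero. A mean field $u$ defines the splitting
\[
 \ff=-\tfrac12\Delta+v+u,\qquad F=\sum_j\ff_j,\qquad W=V_{ee}-\sum_ju_j,\qquad H(\lambda)=F+\lambda W,
\]
with $H(1)=H$. Throughout, we assume that the min-max values of $\ff$, counted with spin, have a gap
\[
 \delta:=\epsilon_{N+1}-\epsilon_N>0 .
\]
Then $F$ has a simple lowest eigenvalue $E_0=\epsilon_1+\dots+\epsilon_N<0$. Its normalized eigenfunction $\Phi$ is the Slater determinant of the occupied orbitals $\phi_1,\dots,\phi_N$. We write $\gamma$ for the projection onto these orbitals and $\rho$ for their density. The Hartree potential, exchange operator and Hartree energy are
\[
 J=\rho*|{\bf x}|^{-1},\qquad K(x,y)=\frac{\gamma(x,y)}{|{\bf x}-{\bf y}|},\qquad D=\tfrac12\int J\rho ,
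\]
where $x=({\bf x},\text{spin})$. Two types of mean field will be considered.
\begin{itemize}
\item \emph{Local case.} Both $v$ and $u$ are admissible multiplication operators in the sense of Appendix \ref{app}. This covers point and finite nuclei, Hartree and Kohn--Sham potentials, and the local exchange model used in \cite[Section 5]{FF}. Self-consistency is not required.
\item \emph{Fock case.} Here $v$ is the Coulomb potential of point nuclei, $N\ge4$ is even, $\Phi$ is a closed-shell Hartree--Fock determinant and $u=J-K$. This is M{\o}ller--Plesset theory \cite{MP}.
\end{itemize}

\subsection{Perturbation series and their convergence}
In both cases $W$ is infinitesimally bounded with respect to $F$. For small $|\lambda|$ the eigenpair $(E_0,\Phi)$ therefore has an analytic continuation \cite{Kato}
\begin{equation}
 E(\lambda)=\sum_{n\ge0}E_n\lambda^n,\qquad \Psi(\lambda)=\sum_{n\ge0}\Psi_n\lambda^n,
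\label{series}
\end{equation}
with $\Psi_0=\Phi$ and $\Psi_n\perp\Phi$ for $n\ge1$. The coefficients satisfy
\begin{equation}
 E_n=\langle\Phi,W\Psi_{n-1}\rangle,\qquad (F-E_0)\Psi_n=-W\Psi_{n-1}+\sum_{k=1}^nE_k\Psi_{n-k}.
\label{rec}
\end{equation}
By the linked diagram theorem \cite{Gol}, $\Psi_n$ is the sum of the linked Goldstone diagrams of order $n$. The $E_n$ are real, and $E_2\le0$.

Let $R_E$ and $R_\Psi$ be the radii of convergence of the two series, the second one in $L^2$. Since $W\Phi\in\mathcal H$, we have $R_\Psi\le R_E$. A radius less than one means divergence at the physical coupling $\lambda=1$.

A \emph{basis} is a finite-dimensional space $\cV\subset H^1(\R^3)$ of spatial orbitals. Restricting the quadratic forms of $F$ and $W$ to $\bigwedge^N(\cV\otimes\mathbb C^2)$ gives coefficients $E_n(\cV)$ and a radius $R_E(\cV)$. A sequence $\cV_M$ is \emph{exhausting} if $\operatorname{dist}_{H^1}(\varphi,\cV_M)\to0$ for all $\varphi\in H^1$.

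Numerical evidence for divergence goes back at least to Olsen, Christiansen, Koch and J{\o}rgensen \cite{Olsen}, who observed it for systems as simple as neon once diffuse functions were included, cf.~also \cite{Lein}. Stillinger \cite{Still} attributed it to collective autoionization at negative $\lambda$, where the electrons attract each other. His picture is a molecular version of Dyson's argument \cite{Dyson}. It parallels the analysis of the $1/Z$ expansion in \cite{BFHM} and was tested numerically in \cite{SGWA}. Nguyen et al.~\cite{Nguyen} found divergence for interaction energies of large molecules and explained it within the random phase approximation. We refer to \cite{MBL} for a review and to \cite{BBH} for recent work on resummation.

Rigorous divergence theorems are classical for bosonic models \cite{Jaffe,Simon}, where the coefficients have definite signs. For interacting electrons there is no such sign, and an instability does not by itself imply divergence. The eigenvalue might cross other levels, or enter the continuum, without any singularity. We are not aware of an earlier proof of divergence for the Coulomb problem of a large gapped molecule.

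Our argument excludes this possibility as follows. If the series converges in a disc, a positivity property bounds all higher coefficients by $E_2$. Then $E(\lambda)$ stays close to the line $E_0+\lambda E_1$. For a large molecule $E_1\approx-D$ grows faster than $N$, whereas $E_0$ and $E_2$ are extensive. Hence $E(\lambda)$ becomes \emph{positive} at a small negative $\lambda$, which a theorem of Froese and Herbst \cite{FH} forbids.

\section{Convergence properties of Goldstone series}
\label{results}
All results are collected in this section, which does not depend on the technical parts of the paper. The first one is a criterion that involves only perturbation theory up to second order.

\begin{theorem}
\label{thm1}
In the local case, let $E_1\ne0$ and $y:=(E_0E_2/E_1^2)^{1/3}\le\frac12$. Then
\begin{equation}
 R_\Psi\le\Lambda:=\Bigl|\frac{E_0}{E_1}\Bigr|\,\frac{1+y}{1-y-y^2}.
\label{Lambda}
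\end{equation}
\end{theorem}

For instance, $|E_1|\ge2|E_0|$ and $|E_2|\le|E_0|/50$ give $\Lambda<\frac34$, so that the series diverges. The next theorem transfers the bound to the energy.

\begin{theorem}
\label{thm2}
Under the assumptions of Theorem \ref{thm1}, let $z:=(2|E_2|\Lambda^2/\delta)^{1/3}<1$.
\begin{itemize}
\item[i)] For every exhausting sequence of bases, $\limsup_{M\to\infty}R_E(\cV_M)\le\Lambda/(1-z)$.
\item[ii)] In the complete basis, either $R_E\le\Lambda$, or $|E_k|\ge\delta k^{-3}\Lambda^{-k}$ for some $k>1/z$.
\end{itemize}
\end{theorem}

To discuss the dependence on size, we need a class of systems which is uniform in $N$.

\begin{definition}
\label{insulator}
A system in the local case is an \emph{$A$-insulator} if
\[
 \delta\ge A^{-1},\qquad \ff\ge-\tfrac14\Delta-A,\qquad \rho\le A,\qquad |u-J|\le A .
\]
It is \emph{compact} if, in addition, $D\ge N^{5/3}/A$.
\end{definition}

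The four conditions say that the gap is open, that the nuclei are screened, and that the density and the exchange-correlation potential are bounded. The Hartree energy is of order $N^{5/3}$ whenever half of the electrons lie in a ball of radius $O(N^{1/3})$.

\begin{theorem}
\label{thm3}
For each $A$ there are $c,C>0$ such that every $A$-insulator has the following properties.
\begin{itemize}
\item[i)] $R_\Psi\ge cN^{-2/3}$.
\item[ii)] If $D\ge CN$, then $R_\Psi\le CN/D$.
\item[iii)] If $D\ge CN^{3/2}$, then $\limsup_MR_E(\cV_M)\le CN/D$ for every exhausting sequence.
\end{itemize}
For a compact $A$-insulator with $N\ge C$ we have
\begin{equation}
 cN^{-2/3}\le R_\Psi\le CN^{-2/3},\qquad \limsup_{M\to\infty}R_E(\cV_M)\le CN^{-2/3},
\label{law}
\end{equation}
and either $R_E\le CN^{-2/3}$, or $|E_k|\ge(cN^{2/3})^k$ for some $k\ge cN^{1/9}$.
\end{theorem}

Part ii) applies as soon as $D/N\to\infty$. This includes chains, where $D$ is of order $N\log N$. The cluster amplitudes of CC theory determine $\Psi=e^T\Phi$ through finitely many exterior products, which are bounded in $L^2$. Thus, whenever $R_\Psi<1$, the diagram series diverges for at least one amplitude of the untruncated theory.

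The theorem of Froese and Herbst is not available for the nonlocal exchange operator. A different argument gives the following result, which needs no assumption on the shape of the molecule.

\begin{theorem}
\label{thm4}
There is an absolute constant $C_0$ with the following property. In the Fock case, put
\[
 R:=C_0(|E_0|+N)N^{-5/3}
\]
and assume $|E_2|R^2\le|E_0|+N$. Then every basis $\cV_0$ which contains the occupied orbitals can be enlarged by at most $N/2$ functions to a basis $\cV$ with $R_E(\cV)<R$.
\end{theorem}

If $E_0$ and $E_2$ are $O(N)$, the assumption holds for large $N$, and $R=O(N^{-2/3})$. Thus, for a large molecule, there is no basis beyond which the M{\o}ller--Plesset energy series converges.

\begin{remark}
Three questions remain open. We do not prove divergence for Fock exchange in the complete basis. For the energy series in the complete basis we obtain only the alternative in Theorem \ref{thm2} ii). Finally, nothing is claimed for the partial diagram sums of truncated CC models.
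\end{remark}

\begin{remark}
The conditions of Definition \ref{insulator} are assumptions on the mean-field model, and we do not verify them for specific compounds. They can be met for arbitrarily large $N$. Let $\ff=-\frac12\Delta+w$, where $w$ is a sum of $N/2$ widely spaced copies of a smooth, compactly supported binding well, and put $u=J$ and $v=w-J$. The uniform gap follows by IMS localization, and the density is bounded by the heat kernel of $\ff$. Theorems \ref{thm1}, \ref{thm2} and \ref{thm4} do not use these conditions.
\end{remark}

\section{Positivity and the coefficients of the series}
\label{positivity}
This section uses only the general structure of the problem. It applies to both types of mean field, and to pairs of Hermitian matrices $F,W$ for which the lowest eigenvalue of $F$ is simple. Let
\[
 F':=F-E_0\ge0,\qquad W':=W-E_1,\qquad g(\lambda):=-\sum_{n\ge1}E_{n+1}\lambda^n ,
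\]
so that
\begin{equation}
 \lambda^{-1}\bigl(H(\lambda)-E(\lambda)\bigr)=\lambda^{-1}F'+W'+g(\lambda).
\label{pencil}
\end{equation}

\subsection{Bounds implied by convergence}
The next proposition combines the Herglotz property of eigenvalues, cf.~\cite{Simon}, with Rogosinski's inequality for typically real functions \cite{Rog}.

\begin{proposition}
\label{herglotz}
Let $0<R\le R_\Psi$ or, in the matrix case, $0<R\le R_E$. Then $E(\lambda)$ is an eigenvalue of $H(\lambda)$ for all $|\lambda|<R$, and
\begin{align}
 |E_{n+1}|&\le n|E_2|R^{1-n}\qquad(n\ge1),\label{rog}\\
 |E(\lambda)-E_0-\lambda E_1|&\le|E_2||\lambda|^2\bigl(1-|\lambda|/R\bigr)^{-2}.\label{line}
\end{align}
\end{proposition}

\begin{proof}
For matrices, the identity $\det(H(\lambda)-E(\lambda))=0$ extends from small $\lambda$ to the whole disc. In the operator case the same is true of
\[
 \langle H(\bar\lambda)\psi,\Psi(\lambda)\rangle=E(\lambda)\langle\psi,\Psi(\lambda)\rangle,\qquad\psi\in H^2 .
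\]
Since $H(\bar\lambda)^*=H(\lambda)$ with domain $H^2$, and $\langle\Phi,\Psi(\lambda)\rangle=1$, the vector $\Psi(\lambda)$ is an eigenfunction.

Take the imaginary part of the expectation of (\ref{pencil}) in a normalized eigenvector $\psi$. This gives
\[
 \im g(\lambda)=|\lambda|^{-2}\langle\psi,F'\psi\rangle\,\im\lambda .
\]
Hence $\im g(re^{i\theta})\ge0$ for $0<r<R$ and $0<\theta<\pi$. As the coefficients of $g$ are real,
\[
 -E_{n+1}r^n=\frac2\pi\int_0^\pi\im g(re^{i\theta})\sin n\theta\,d\theta .
\]
The inequality $|\sin n\theta|\le n\sin\theta$ yields $|E_{n+1}|r^n\le n|E_2|r$. Letting $r\to R$ proves (\ref{rog}), and summation gives (\ref{line}).
\end{proof}

\subsection{From the energy to the wavefunction}
In general $R_E$ may exceed $R_\Psi$. There is, however, a quantitative converse. It rests on an identity of the type behind Wigner's $2n+1$ rule, cf.~\cite{Low}.

\begin{proposition}
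\label{wigner}
Let $\sigma(r):=\sum_{k\ge2}(k-1)|E_k|r^k$. If $r>0$ and $\sigma(r)\le\delta$, then $\|\Psi_n\|\le r^{-n}$ for all $n$. In particular $R_\Psi\ge r$.
\end{proposition}

\begin{proof}
Let $\lambda\ne\nu$ be small, real and nonzero. The matrix element of (\ref{pencil}) between $\Psi(\nu)$ and $\Psi(\lambda)$ vanishes both at the parameter $\lambda$ and at the parameter $\nu$. Subtracting the two equations, we get
\begin{align*}
 \langle\Psi(\nu),F'\Psi(\lambda)\rangle
 &=\lambda\nu\,\frac{g(\lambda)-g(\nu)}{\lambda-\nu}\,\langle\Psi(\nu),\Psi(\lambda)\rangle\\
 &=-\sum_{i,j\ge1}E_{i+j}\lambda^i\nu^j\,\langle\Psi(\nu),\Psi(\lambda)\rangle .
\end{align*}
Compare the coefficients of $\lambda^n\nu^n$ for $n\ge1$. Since $\Psi_n\perp\Phi$,
\[
 \delta\|\Psi_n\|^2\le\langle\Psi_n,F'\Psi_n\rangle=-\sum_{i,j=1}^nE_{i+j}\langle\Psi_{n-j},\Psi_{n-i}\rangle .
\]
If $\|\Psi_m\|\le r^{-m}$ for all $m<n$, the right hand side is at most $\sigma(r)r^{-2n}$. The claim follows by induction.
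\end{proof}

We also need two standard facts.

\begin{lemma}
\label{galerkin}
For an exhausting sequence of bases, $E_n(\cV_M)\to E_n$ for every $n$.
\end{lemma}

\begin{proof}
We mark quantities in the basis $\cV_M$ by a superscript $M$. By the min-max principle, $E_0^M\to E_0$, this eigenvalue is simple for large $M$, and $\Phi^M\to\Phi$ in $H^1$ for a suitable choice of phases. The forms $F-E_0^M+|\Phi^M\rangle\langle\Phi^M|$ on $H^1$ thus converge in norm to the coercive form $F'+|\Phi\rangle\langle\Phi|$. By (\ref{rec}), $\Psi_n^M$ is the Galerkin solution for the first of these forms, with a right hand side built from lower orders. As $W:H^1\to H^{-1}$ is bounded, C\'ea's lemma and induction give $E_n^M\to E_n$ and $\Psi_n^M\to\Psi_n$ in $H^1$.
\end{proof}

\begin{lemma}
\label{kato}
If $\pm W'\le b(F'+\delta)$ as forms, then $R_\Psi\ge1/(12b)$.
\end{lemma}

\begin{proof}
Let $S=(F'+\delta)^{1/2}$. On the circle $|\zeta|=\delta/2$ we have $\|S(F'-\zeta)^{-1}S\|\le4$. Moreover $\|S^{-1}W'S^{-1}\|\le b$ and $\|S^{-1}\|^2=1/\delta$. By the Neumann series, the Riesz projection $\Pi(\lambda)$ of $F'+\lambda W'$ for this circle is holomorphic for $|\lambda|<1/(12b)$, and
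\[
 \|\Pi(\lambda)-\Pi(0)\|\le\frac{8b|\lambda|}{1-4b|\lambda|}<1 .
\]
Therefore $\Psi(\lambda)=\Pi(\lambda)\Phi/\langle\Phi,\Pi(\lambda)\Phi\rangle$ is holomorphic in the same disc.
\end{proof}

\section{The fluctuation potential of an insulator}
In this section we consider an $A$-insulator. The constants $C$ depend only on $A$, and $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm. Put $q=1-\gamma$ and $v_{\bf x}({\bf y})=|{\bf x}-{\bf y}|^{-1}$. We first use the dipole sum rule to show that the gap suppresses the long range of the interaction.

\begin{lemma}
\label{sumrule}
We have $\sup_{\bf x}\|qv_{\bf x}\gamma\|_{\HS}\le C$.
\end{lemma}

\begin{proof}
Let $h=\min(1,v_{\bf x})$. Since the potential in $\ff$ is local,
\[
 \langle h\phi_i,(\ff-\epsilon_i)h\phi_i\rangle=\tfrac12\int|\nabla h|^2|\phi_i|^2 .
\]
Sum over $i$ and split $h\phi_i=\gamma h\phi_i+qh\phi_i$. The occupied parts contribute $\sum_{i,j}(\epsilon_j-\epsilon_i)|\langle\phi_j,h\phi_i\rangle|^2=0$. Hence
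\[
 \delta\|qh\gamma\|_{\HS}^2\le\tfrac12\int|\nabla h|^2\rho\le2\pi A .
\]
For the rest, $\|(v_{\bf x}-h)\gamma\|_{\HS}^2=\int(v_{\bf x}-h)^2\rho\le4\pi A$.
\end{proof}

\begin{proposition}
\label{extensive}
An $A$-insulator satisfies
\[
 |E_0|\le AN,\qquad E_1\le AN-D,\qquad |E_2|\le CN,\qquad \pm W'\le CN^{2/3}(F'+\delta).
\]
\end{proposition}

\begin{proof}
The first bound follows from $\ff\ge-A$. The second follows from $\langle\Phi,V_{ee}\Phi\rangle\le D$ and $\int u\rho\ge2D-AN$.

For the other two, write the electron field operator as $c(x)+d^*(x)$, where $c(x)$ annihilates a particle in the range of $q$ and $d(x)$ annihilates a hole. Then $c(x)\Phi=d(x)\Phi=0$ and $\|d(x)\|^2=\gamma(x,x)$. Let $\cN=\int c^*c$. On $\mathcal H$ this is also the number of holes, and $\delta\cN\le F'$. An operator $B=\iint k(x,y)d(x)c(y)$ obeys
\begin{equation}
 \|B\psi\|\le\|k\|_{L^2}\|\cN^{1/2}\psi\| ,
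\label{pair}
\end{equation}
by the Cauchy--Schwarz inequality in $y$, because a smeared hole operator is bounded by the $L^2$ norm of its test function.

Let colons denote normal ordering with respect to $\Phi$. By Wick's theorem, $W'$ is the sum of $:\!V_{ee}\!:$ and the normal ordered one-particle operator with kernel $w=J-K-u$.

\emph{One-particle terms.} From $\rho\le A$ and $\int\rho=N$ we get $\|J\|_\infty\le CN^{2/3}$. Since $0\le K\le J$, the terms of type $c^*c$ and $d^*d$ are bounded by $CN^{2/3}\cN$. Hardy's inequality gives
\[
 \|K\|_{\HS}^2\le4\operatorname{Tr}(-\Delta\gamma)\le16AN .
\]
Thus $\|qw\gamma\|_{\HS}\le C\sqrt N$. By (\ref{pair}), the term $W_1$ of type $dc$ satisfies $\|W_1\psi\|\le C\sqrt N\|\cN^{1/2}\psi\|$.

\emph{Two-particle terms.} The operator $:\!V_{ee}\!:$ is the normal ordered Coulomb energy of the density $c^*c-d^*d+dc+c^*d^*$. Up to adjoints and numerical factors, there are four types of terms. Below, $e$ and $e'$ stand for $c$ or $d$.

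(a) The terms $e^*(x)e'^*(y)e'(y)e(x)$ are bounded by the form
\[
 P[\psi]:=\sum_{e,e'}\iint\frac{\|e'(y)e(x)\psi\|^2}{|{\bf x}-{\bf y}|}\,dx\,dy .
\]
We estimate it as in \cite{LL}. The sum of the $N$ lowest eigenvalues of $-\frac12\Delta-\kappa v_{\bf y}$ is at least $-C\kappa^2N^{1/3}$. With $\kappa=N^{1/3}$, it follows that
\[
 \sum_jv_{\bf y}({\bf x}_j)\le N^{-1/3}\sum_j\bigl(-\tfrac12\Delta_j\bigr)+CN^{2/3}
\]
for at most $N$ fermions. We apply this to the particles and to the holes, with ${\bf y}$ running through the positions of all of them. Since $\cN\le N$, we obtain $P\le CN^{2/3}(T'+\cN)$, where $T'$ is the total kinetic energy of particles and holes. The assumption on $\ff$ gives $-\frac14\Delta\le A$ on the range of $\gamma$, and $-\frac14\Delta\le\ff-\epsilon_N+A$ on the range of $q$. Hence $T'\le2F'+4A\cN$, and $P\le CN^{2/3}F'$.

(b) The expectation of $e^*(x)e(x)d(y)c(y)$ has modulus at most
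\[
 \gamma(y,y)^{1/2}\,\|e(x)\psi\|\,\|e(x)c(y)\psi\| .
\]
After integration against the Coulomb kernel, this is bounded by $(\|J\|_\infty\langle\psi,\cN\psi\rangle P[\psi])^{1/2}$.

(c) The expectation of $c^*(x)d^*(x)d(y)c(y)$ has modulus at most
\[
 \tfrac12\gamma(y,y)\|c(x)\psi\|^2+\tfrac12\gamma(x,x)\|c(y)\psi\|^2 .
\]
This term is therefore bounded by $\|J\|_\infty\cN$.

(d) The term with four annihilation operators is $W_2=\frac12\int d(x)B_{\bf x}c(x)\,dx$, where $B_{\bf x}=\int v_{\bf x}({\bf y})d(y)c(y)\,dy$. By (\ref{pair}) and Lemma \ref{sumrule},
\[
 \|W_2\psi\|\le C\int\gamma(x,x)^{1/2}\|\cN^{1/2}c(x)\psi\|\,dx\le C\sqrt N\,\|\cN\psi\| .
\]

The operators $W_1$ and $W_2$ lower $\cN$ by exactly one and two. Their forms are therefore bounded by $C\sqrt N(\cN+1)$, which completes the proof of the form bound. Finally, $W'\Phi=(W_1^*+W_2^*)\Phi$ has norm at most $C\sqrt N$. Hence $|E_2|\le\|W'\Phi\|^2/\delta\le CN$.
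\end{proof}

\section{Application of spectral theory to Goldstone series}

\subsection{Proof of the divergence criterion}
In the local case and for real $\lambda$,
\[
 H(\lambda)=\sum_j\bigl(-\tfrac12\Delta_j+v({\bf x}_j)+(1-\lambda)u({\bf x}_j)\bigr)+\lambda V_{ee}
\]
is a many-body Schr\"odinger operator with admissible potentials. By Theorem \ref{thmFH} in the appendix, applied to each spin component, it has no positive eigenvalue.

\begin{proof}[Proof of Theorem \ref{thm1}]
If $E_2=0$, then $W'\Phi=0$, and $E_0+\lambda E_1$ is an eigenvalue for all real $\lambda$. This is impossible, so $y>0$.

Suppose that $R_\Psi\ge R>\Lambda$. Let $\lambda$ be real, with the sign of $E_1$ and with $|\lambda|=(1+y)|E_0/E_1|$. Then $E_0+\lambda E_1=y|E_0|$, and (\ref{Lambda}) gives $1-|\lambda|/R>y(1+y)$. By Proposition \ref{herglotz}, $E(\lambda)$ is an eigenvalue of $H(\lambda)$ with
\[
 E(\lambda)>y|E_0|-\frac{|E_2|E_0^2}{E_1^2\,y^2}=0 .
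\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
i) Suppose that $R_E(\cV_M)\ge R>\Lambda/(1-z)$ for infinitely many $M$. The matrix case of Proposition \ref{herglotz} gives (\ref{rog}) in these bases. By Lemma \ref{galerkin}, (\ref{rog}) then holds in the complete basis. For $r<R$ we obtain
\[
 \sigma(r)\le|E_2|r^2\sum_{n\ge1}n^2(r/R)^{n-1}\le2|E_2|r^2(1-r/R)^{-3}.
\]
At $r=\Lambda$ the right hand side is less than $\delta$. Thus $\sigma(r)\le\delta$ for some $r>\Lambda$. Proposition \ref{wigner} yields $R_\Psi>\Lambda$, in contradiction to Theorem \ref{thm1}.

ii) Let $r=\sup\{s:\sigma(s)\le\delta\}>0$. Proposition \ref{wigner} and Theorem \ref{thm1} give $r\le R_\Psi\le\Lambda$. If $R_E>\Lambda$, then $\sigma$ is continuous at $r$, so $\sigma(r)=\delta$. By (\ref{rog}) with $R=r$, the terms of $\sigma(r)$ with $k\le1/z$ add up to at most
\[
 |E_2|\Lambda^2\sum_{2\le k\le1/z}(k-1)^2\le\frac{|E_2|\Lambda^2}{3z^3}=\frac\delta6 .
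\]
If $|E_k|<\delta k^{-3}\Lambda^{-k}$ for all $k>1/z$, the other terms add up to at most $\delta\sum_{k\ge2}k^{-2}<\frac56\delta$. This contradicts $\sigma(r)=\delta$.
\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem \ref{thm3}]
Part i) follows from Lemma \ref{kato} and Proposition \ref{extensive}. For $D\ge2AN$, the same proposition gives $E_1\le-D/2$ and
\[
 |E_0/E_1|\le2AN/D,\qquad y^3\le C(N/D)^2 .
\]
If $D/N$ is large enough, then $y\le\frac12$ and $\Lambda\le6|E_0/E_1|\le12AN/D$. Theorem \ref{thm1} proves ii).

Furthermore $z^3\le CN^3/D^2$. If $D/N^{3/2}$ is large enough, then $z\le\frac12$, and Theorem \ref{thm2} i) proves iii).

For a compact insulator with $N$ large we have $\Lambda\le CN^{-2/3}$ and $z\le CN^{-1/9}$. This gives (\ref{law}). The last assertion follows from Theorem \ref{thm2} ii), since the factor $\delta k^{-3}$ can be absorbed into $c^k$.
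\end{proof}

\section{Fock exchange and finite bases}
We now prove Theorem \ref{thm4}. The idea is to add orbitals which carry a distant cluster of $N$ electrons. The energy of this cluster crosses $E(\lambda)$ at a small negative $\lambda$. Convergence would force the crossing to be exact, and we show that it can be made an avoided one.

\subsection{A nonvanishing pair amplitude}
Let $N=2n$, and let $\varphi_1,\dots,\varphi_n$ be the occupied spatial orbitals. They are smooth away from the nuclei \cite{LS}. Let
\[
 I=\{1,\dots,n\}\times\{\uparrow,\downarrow\},
\]
and write $a\in I$ as $a=(m_a,\sigma_a)$. For real functions $\eta_1,\dots,\eta_n$, a partition $\pi$ of $I$ into pairs and $\psi\in\mathcal H\cap H^1$, put
\[
 I_\pi(\psi):=\int\prod_{a\in I}\eta_{m_a}({\bf x}_a)\prod_{\{a,b\}\in\pi}\frac1{|{\bf x}_a-{\bf x}_b|}\;\psi\bigl(({\bf x}_a,\sigma_a)_{a\in I}\bigr)\prod_{a\in I}d{\bf x}_a .
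\]

\begin{lemma}
\label{cusp}
Given a basis $\cV_0$ and weights $w_\pi>0$, there are real orthonormal functions $\eta_1,\dots,\eta_n\in C_c^\infty(\R^3)$, orthogonal to $\cV_0$, such that $\sum_\pi w_\pi I_\pi(\Phi)\ne0$.
\end{lemma}

\begin{proof}
The $\varphi_i$ are linearly independent. Hence there are small disjoint closed balls $U_1,\dots,U_n$, away from the nuclei, such that $(\det[\varphi_i({\bf z}_m)])^2$ stays close to a nonzero constant for ${\bf z}_m\in U_m$. For each $m$, fix a real subspace of $C_c^\infty(U_m)$ of finite dimension greater than $2\dim\cV_0$. For every ${\bf p}\in\R^3$ it contains a function $\theta_m$ with $\|\theta_m\|_2=1$ such that $\eta_m:=\theta_m\cos({\bf p}\cdot{\bf x})$ is orthogonal to $\cV_0$.

After expanding the determinant, $I_\pi(\Phi)$ is a sum of products of the integrals
\[
 \iint\frac{(\eta_m\varphi_i)({\bf x})\,(\eta_{m'}\varphi_j)({\bf x}')}{|{\bf x}-{\bf x}'|}\,d{\bf x}\,d{\bf x}' .
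\]
For $m\ne m'$ the kernel is smooth on the supports, and the integral decays faster than any power of $|{\bf p}|$. For $m=m'$, Fourier transformation shows that it equals
\[
 2\pi|{\bf p}|^{-2}\int\theta_m^2\varphi_i\varphi_j+o(|{\bf p}|^{-2}).
\]
Both statements are uniform, because the $\theta_m$ range over compact sets.

Consequently, the sum is dominated by the partition $\pi_0$ into the pairs $\{(m,\uparrow),(m,\downarrow)\}$. For this partition,
\[
 \pm\sqrt{N!}\,I_{\pi_0}(\Phi)=\Bigl(\frac{2\pi}{|{\bf p}|^2}\Bigr)^{n}\Bigl[\int\prod_m\theta_m({\bf z}_m)^2\,\bigl(\det[\varphi_i({\bf z}_m)]\bigr)^2d{\bf z}+o(1)\Bigr].
\]
The integral in brackets is bounded away from zero. Take $|{\bf p}|$ large and normalize the $\eta_m$.
\end{proof}

\subsection{Proof of the theorem for Fock exchange}
Assume, to the contrary, that $R_E(\cV)\ge R$ for all enlargements $\cV$ of $\cV_0$ by at most $n$ functions, including $\cV_0$ itself. All these bases contain the occupied orbitals. They therefore have the same $E_0$ and the same $E_1=-\langle\Phi,V_{ee}\Phi\rangle\le0$, and their gap is at least $\delta$. The variational formula
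\[
 |E_2|=\sup_{\psi\perp\Phi}\bigl(2\operatorname{Re}\langle\psi,W\Phi\rangle-\langle\psi,F'\psi\rangle\bigr)
\]
shows that $|E_2(\cV)|\le|E_2|$. Thus (\ref{rog}) holds uniformly in $\cV$, with $E_2$ the coefficient in the complete basis.

Let $e(\lambda)$ be the sum of the energy series in $\cV_0$. By (\ref{line}),
\begin{equation}
 e(-t)\ge-|E_0|-|E_2|R^2\ge-2(|E_0|+N),\qquad 0\le t\le R/2 .
\label{elow}
\end{equation}
By Rellich's theorem \cite{Kato}, $e(\lambda)$ has a normalized real-analytic eigenvector $\psi(\lambda)$ on $(-R,R)$ with $\psi(0)=\Phi$. It is a simple eigenvalue outside a discrete set of $\lambda$.

\medskip\noindent\emph{Step 1. The distant cluster.}
Let ${\bf y}_1,\dots,{\bf y}_n$ be $n$ points of $\mathbb Z^3$ nearest to the origin. For $a,b\in I$, put $\nu_{ab}=|{\bf y}_{m_a}-{\bf y}_{m_b}|^{-1}$ if $m_a\ne m_b$, and $\nu_{ab}=0$ otherwise. With an absolute constant $c_1>0$,
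\[
 \sum_b\nu_{ab}\ge c_1N^{2/3},\qquad c_S:=\sum_{a\in S,\,b\notin S}\nu_{ab}>0\quad(\emptyset\ne S\subsetneq I).
\]
The second statement uses $N\ge4$. For a partition $\pi$ into pairs, let $w_\pi$ be the sum of $\prod_{j=1}^{n-1}c_{S_j}^{-1}$ over all orderings of its pairs, where $S_j$ is the union of the first $j$ pairs. Choose $\eta_1,\dots,\eta_n$ by Lemma \ref{cusp}. Then
\[
 \alpha(\lambda):=\sum_\pi w_\pi I_\pi(\psi(\lambda))
\]
is real-analytic and nonzero at $\lambda=0$. Fix $t\in[R/4,R/2]$ such that $\alpha(-t)\ne0$ and $e:=e(-t)$ is simple.

Let $\xi$ be a fixed real, radial, normalized $C_c^\infty$ function supported in $|{\bf x}|<\frac12$. Denote its kinetic energy by $k_0$ and its on-site Coulomb integral by $u_0$. For $s\in(\frac12,1)$ and a translation vector ${\bf L}$, put
\[
 \xi_m({\bf x})=e^{i{\bf p}_m\cdot{\bf x}}\,\xi({\bf x}-{\bf y}_m/s-{\bf L}).
\]
These functions have disjoint supports. By the choice of ${\bf p}_m$, their kinetic energies can take any values $\ge k_0$. We choose them to be
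\[
 k_a=\frac eN+\frac{tu_0}2+\frac{ts}2\sum_b\nu_{ab},
\]
which depends only on $m_a$. By (\ref{elow}), $k_a\ge(c_1C_0/16-2)(|E_0|+N)/N$. This is at least $k_0$ if $C_0$ is large, and this fixes $C_0$.

In the limit $|{\bf L}|\to\infty$, the Hamiltonian on the orbitals $\xi_m$ is diagonal in the determinants. By Newton's theorem, the determinant with occupied set $S\subset I$ has the energy
\[
 \mathcal E_S(\lambda)=\sum_{a\in S}k_a+\lambda\Bigl(u_0\,d_S+\frac s2\sum_{a,b\in S}\nu_{ab}\Bigr),
\]
where $d_S$ is the number of doubly occupied sites. Our choice of $k_a$ gives
\begin{equation}
 \mathcal E_I(-t)=e,\qquad \mathcal E_S(-t)=\tfrac12\,t\,c_S\,s+(\text{a term independent of }s).
\label{onshell}
\end{equation}

\medskip\noindent\emph{Step 2. The limit matrices.}
Enlarge $\cV_0$ by the $n$ functions $(1+\beta^2)^{-1/2}(\xi_m+\beta\eta_m)$, with $\beta>0$, and let $|{\bf L}|\to\infty$. The new functions become orthonormal and orthogonal to $\cV_0$. All integrals which mix the $\xi_m$ with fixed functions tend to zero, and so do the matrix elements of $v$ and $u$ between the $\xi_m$. Hence the Hamiltonians converge to Hermitian matrices $H_\beta(\lambda)$, which depend continuously on $\beta\ge0$.

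The series coefficients are continuous functions of the matrices. Thus the uniform bound (\ref{rog}) passes to $H_\beta$. The sum $e_\beta(\lambda)$ of its energy series is an eigenvalue for $|\lambda|<R$, and $e_\beta\to e(\cdot)$ locally uniformly as $\beta\to0$.

Let $\mathcal M$ count the electrons in the new orbitals. The matrix $H_0(\lambda)$ preserves the set $S$ of occupied new spin orbitals. On the corresponding subspace it equals $\mathcal E_S(\lambda)$ plus the Hamiltonian of $N-|S|$ electrons in $\cV_0$. The sector $\mathcal M=N$ is spanned by a single determinant $\chi$.

By (\ref{onshell}), all but finitely many $s$ have the following two properties.
\begin{itemize}
\item[(P1)] $H_0(-t)-e$ is invertible on the sectors $1\le\mathcal M\le N-1$.
\item[(P2)] The functions $e(\lambda)$ and $\mathcal E_I(\lambda)$ have different slopes at $\lambda=-t$.
\end{itemize}

A term of $H_\beta$ which contains the functions $\eta_m$, and which creates $j_+$ and annihilates $j_-$ electrons in new orbitals, carries a factor $\beta^{j_++j_-}$. Conjugation with $\beta^{\mathcal M}$ turns this factor into $\beta^{2j_-}$. Therefore, locally uniformly in $\lambda$,
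\begin{equation}
 \lim_{\beta\to0}\beta^{-\mathcal M}H_\beta(\lambda)\beta^{\mathcal M}=H_0(\lambda)+B_1(\lambda)+B_2(\lambda).
\label{triangular}
\end{equation}
Here $B_j$ raises $\mathcal M$ by $j$ and does not depend on $s$. Explicitly, $B_2(\lambda)=\lambda\sum_{\{a,b\}}P_{ab}$ with the commuting operators
\[
 P_{ab}=f_a^*f_b^*\iint\frac{\eta_{m_a}({\bf x})\eta_{m_b}({\bf x}')}{|{\bf x}-{\bf x}'|}\,\mathfrak a({\bf x}',\sigma_b)\,\mathfrak a({\bf x},\sigma_a)\,d{\bf x}\,d{\bf x}' .
\]
In this formula $f_a^*$ creates the new spin orbital $a$, and $\mathfrak a$ is the field operator of $\cV_0$.

\medskip\noindent\emph{Step 3. Convergence forces an exact crossing.}
Let $s$ satisfy (P1) and (P2). For $\lambda$ in a small interval around $-t$, the matrix $H_0(\lambda)$ has exactly two eigenvalues near $e$, namely $e(\lambda)$ and $\mathcal E_I(\lambda)$. They cross transversally at $-t$. For small $\beta$, the matrix $H_\beta(\lambda)$ also has exactly two eigenvalues near $e$, and $e_\beta(\lambda)$ is always one of them. It is the lower one at one end of the interval and the upper one at the other end. By continuity, the two coincide at some point $\lambda_\beta$, and $\lambda_\beta\to-t$ as $\beta\to0$.

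Thus $H_\beta(\lambda_\beta)-e_\beta(\lambda_\beta)$ has a two-dimensional kernel. The dimension of the kernel is invariant under similarity and cannot decrease in a limit. By (\ref{triangular}), the kernel of $H_0+B_1+B_2-e$ at $\lambda=-t$ has dimension at least two.

By (P1), a kernel vector without a component in the sector $\mathcal M=0$ is a multiple of $\chi$. Hence there is a kernel vector whose component in this sector is $\psi_0=\psi(-t)$. Its further components are
\[
 \psi_j=(e-H_0(-t))^{-1}(B_1\psi_{j-1}+B_2\psi_{j-2}),\qquad1\le j\le N-1,
\]
with $\psi_{-1}=0$. The equation in the top sector reads
\begin{equation}
 \mathcal A(s):=\langle\chi,B_1\psi_{N-1}+B_2\psi_{N-2}\rangle=0 .
\label{amp}
\end{equation}

\medskip\noindent\emph{Step 4. The amplitude does not vanish.}
By (\ref{onshell}), the recursion defines $\mathcal A$ as a rational function of $s$. Since (\ref{amp}) holds for all but finitely many $s\in(\frac12,1)$, this function vanishes identically. We evaluate it for $s\to\infty$.

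On the subspace with occupied set $S$, where $\emptyset\ne S\subsetneq I$,
\[
 (e-H_0(-t))^{-1}=-\frac2{t\,c_S\,s}+O(s^{-2}).
\]
The leading contribution to $\mathcal A$ is therefore the product with the fewest resolvents. It consists of $n$ factors $B_2$ and $n-1$ resolvents. Moreover,
\[
 \Bigl\langle\chi,\prod_{\{a,b\}\in\pi}P_{ab}\,\psi_0\Bigr\rangle=\pm\sqrt{N!}\,I_\pi(\psi_0).
\]
The sign does not depend on $\pi$, because the bilinears $f_a^*\mathfrak a({\bf x}_a,\sigma_a)$ commute with each other. By the definition of the weights $w_\pi$, we arrive at
\[
 \mathcal A(s)=\pm\sqrt{N!}\;t\,(2/s)^{n-1}\bigl(\alpha(-t)+O(s^{-1})\bigr).
\]
Since $\alpha(-t)\ne0$, this is a contradiction. Theorem \ref{thm4} is proved. \hfill$\Box$

\begin{remark}
By Proposition \ref{herglotz}, $R_E(\cV)\ge R$ is equivalent to the closed conditions (\ref{rog}). The conclusion of Theorem \ref{thm4} is therefore stable under small $H^1$ perturbations of the added functions. In particular, they can be chosen as finite linear combinations of Gaussians.
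\end{remark}

\appendix
\section{Admissible potentials and positive eigenvalues}
\label{app}
A real function on $\R^3$ is called \emph{admissible} if it is a sum $v_1+v_2+v_3$, where
\begin{itemize}
\item $v_1\in L^2$ has compact support,
\item $v_2$ is bounded and $|{\bf x}|\,v_2\to0$ at infinity,
\item $v_3\in C^1$ and $|v_3|+|{\bf x}||\nabla v_3|\to0$ at infinity.
\end{itemize}
The admissible functions form a real vector space. It contains the Coulomb potential with any centre, the Hartree potential of a bounded exponentially decaying density, and every bounded exponentially decaying exchange-correlation potential.

\begin{theorem}[Froese and Herbst \cite{FH}]
\label{thmFH}
If all $v_j$ and $v_{ij}$ are admissible, then the operator
\[
 -\tfrac12\Delta+\sum_jv_j({\bf x}_j)+\sum_{i<j}v_{ij}({\bf x}_i-{\bf x}_j)
\]
on $L^2(\R^{3N})$ has no positive eigenvalue.
\end{theorem}

This is a special case of the results in \cite[Sections 2 and 3]{FH}, cf.~also \cite[Chapter 4]{CFKS}. For potentials on $\R^3$, the following hypotheses suffice there. First, $v(1-\Delta)^{-1}$ and $(1-\Delta)^{-1}({\bf x}\cdot\nabla v)(1-\Delta)^{-1}$ are compact. Second, $v\in L^2+L^\infty$ splits as $v^{(1)}+v^{(2)}$, with $(1+|{\bf x}|)v^{(1)}\in L^2+L^\infty$ and ${\bf x}\cdot\nabla v^{(2)}$ bounded.

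For an admissible $v$, take $v^{(1)}=v_1+v_2$ and $v^{(2)}=v_3$. The compactness conditions follow from ${\bf x}\cdot\nabla v^{(1)}=\operatorname{div}({\bf x}v^{(1)})-3v^{(1)}$ and the compactness of $(1+|{\bf x}|)v^{(1)}(1-\Delta)^{-1}$.

\end{document}
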